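# Algebraicity of the Satake–Baily–Borel completion of a period map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green, Griffiths and Robles complete a period map by gluing the period maps of its graded limits. They ask whether the result is algebraic, and whether the Griffiths line bundle descends to it. We prove that the completion is algebraic whenever it is Hausdorff. We also prove that every constructible gluing that respects reduced limit periods gives a projective variety, polarized by the Griffiths bundle. Families of I-surfaces show that both questions have a negative answer in general.

## 1. Introduction

### 1.1. The setup

Let $\bar B$ be a smooth complex projective variety and $Z=\bigcup Z_i$ a simple normal crossing divisor, with closed strata $Z_I$ and open strata $Z_I^*$. Suppose that $B=\bar B\setminus Z$ carries an effective polarized integral variation of Hodge structure of weight $n$, with fibre $(V_{\mathbb Z},Q)$. Let $\Gamma\subset\mathrm{Aut}(V_{\mathbb Z},Q)$ contain the monodromy, and let $\wp$ be the image of the period map $\Phi:B\to\Gamma\backslash D$.

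A limiting mixed Hodge structure $(W,F,N)$ at $b\in\bar B$ has two invariants that are well defined modulo $\Gamma$:

- the *graded limit* $(W,\operatorname{gr}F)$;
- the *reduced limit* $F_\infty=\lim_{y\to\infty}\exp(iyN)F$, which determines the graded limit.

The graded limits give period maps $\Phi_I:Z_I^*\to\Gamma_I\backslash D_I$, with $\Phi_\emptyset=\Phi$. These extend over the part of $Z_I$ on which $W$ does not change. Let $R_{\rm SBB}$ be the set of pairs of points lying in a common fibre of one of the extended maps. The completion of [GGR] is the quotient
$$\Phi_{\rm SBB}:\bar B\to\bar\wp$$
by the equivalence relation that $R_{\rm SBB}$ generates. Here $\Gamma_I$ may be either the monodromy along $Z_I^*$ or the centralizer in $\Gamma$ of the monodromy cone. Our results hold for both choices.

Let $\Lambda=\bigotimes_{p=1}^n\det\mathcal F^p_{\rm e}$ be the extended Griffiths bundle. When the local monodromy is not unipotent, we mean the $\mathbb Q$-line bundle that becomes Deligne's extension after unipotent reduction. Up to torsion, $\Lambda$ is the bundle $\Lambda_{\rm e}$ of [GGR] or its square.

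The quasi-projectivity of period images was proved in [BBT]. Bakker, Filipazzi, Mauri and Tsimerman then proved the following, essentially conjectured in [GGLR]. There is a second proof in [HLS].

**Theorem 1.1** ([BFMT, Corollary 1.3]). *The bundle $\Lambda$ is semi-ample.*

So there is a morphism $\pi:\bar B\to Y$ onto a normal projective variety, with connected fibres, that contracts exactly the curves of $\Lambda$-degree zero. It plays the role of the Stein factorization in [GGR]. The compactification of $\wp$ in [BFMT] is obtained by gluing $Y$ along the closure of the interior relation $\Phi(b)=\Phi(b')$.

Neither construction imposes the further boundary identifications made by the $\Phi_I$. These identifications are present in the classical Satake–Baily–Borel compactification, and they are our subject.

### 1.2. Algebraic structure

A *Hodge relation* is a constructible set $R\subset\bar B\times\bar B$ such that the graded limits at $b$ and $b'$ are $\Gamma$-conjugate for all $(b,b')\in R$. It is *strict* if the reduced limits are $\Gamma$-conjugate.

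Let $P(R)$ be the largest Hausdorff quotient of $Y$ that identifies $\pi(b)$ with $\pi(b')$ for all $(b,b')\in R$. Give it the sheaf $\mathcal A$ of functions whose pull-back to $\bar B$ is holomorphic. We will see that $R_{\rm SBB}$ is a Hodge relation, and that $\bar\wp^{\,h}=P(R_{\rm SBB})$ is the largest Hausdorff quotient of $\bar\wp$.

**Theorem 1.2.** *Let $R$ be a Hodge relation. If $Y\to P(R)$ has finite fibres, then $P(R)$ is a proper algebraic space and $Y\to P(R)$ is a finite morphism.*

This is not formal: in characteristic zero a finite algebraic equivalence relation need not have a quotient [Ko12].

**Corollary 1.3.** *If $\bar\wp$ is Hausdorff, then it is a proper algebraic space and $\Phi_{\rm SBB}$ is a morphism with Stein factorization $\pi$. If $\dim\wp\le2$, the same conclusion holds for $\bar\wp^{\,h}$ with no further hypothesis.*

### 1.3. Descent and projectivity

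Strict relations need no finiteness hypothesis.

**Theorem 1.4.** *Let $R$ be a strict Hodge relation. Then $P(R)$ is a projective variety, $Y\to P(R)$ is finite, and a power $\Lambda^m$ is the pull-back of an ample line bundle on $P(R)$. For unipotent local monodromy, $m$ can be chosen to depend only on the Hodge numbers, and $m=1$ works if $\Gamma$ is neat.*

The interior relation is strict, and gives the space of [BFMT] up to homeomorphism. The theorem allows any strict boundary identifications to be added to it. It applies to all of $R_{\rm SBB}$ when the graded limits determine the reduced limits. This holds in weight one, in K3 type, and in any weight when all nontrivial limits are Hodge–Tate.

### 1.4. The hypotheses are needed

An I-surface is a surface $z^2=f(x_0,x_1,y)$ of degree ten in $\mathbb P(1,1,2,5)$. Its primitive cohomology has Hodge numbers $(2,28,2)$. Let $\mathcal P$ be the vector space of forms $f$. In the next theorem $\Gamma$ may be the monodromy group.

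**Theorem 1.5.**

(a) *Let $B\to\mathcal P$ be dominant and generically finite, with image in the locus of smooth surfaces, and let $\bar B$ be any simple normal crossing compactification. Then $Y\to\bar\wp^{\,h}$ contracts a surface.*

(b) *There is a family of I-surfaces with $\dim B=2$ for which $\bar\wp^{\,h}$ is algebraic and $Y\to\bar\wp^{\,h}$ is finite, but no power of $\Lambda$ descends to a holomorphic line bundle on $\bar\wp^{\,h}$.*

In (a), no power of $\Lambda$ descends to any Hausdorff space obtained by patching the $\Phi_I$, and adding level structure does not help. Since $Y\to\bar\wp$ has finite fibres (§4.4), the Hausdorff assertion in the main theorem of [GGR] fails for this family. The reason is that two sequences with the same images under $\Phi_I$ can converge to points whose graded limits are not isomorphic over $\mathbb Z$. We do not use that assertion.

We do not determine whether a Hausdorff $\bar\wp$ is always projective.

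The trivialization of $\Lambda^m$ near a fibre of $\pi$ is due to [GGR], and local sections obtained from flat covectors are central to [BFMT]. The new point here is that the trivializations given by reduced limits are compatible, up to constants, with every Hodge relation. Their ratios supply enough invariant functions to apply the gluing result of Appendix A.

## 2. Review of local behavior at infinity

### 2.1. Unipotent reduction

Choose a generically finite surjection $\bar B'\to\bar B$ of log smooth pairs that makes the local monodromy unipotent. Graded and reduced limits are preserved, and $Y'\to Y$ is finite. Replacing $R$ by the preimage of its union with the diagonal does not change the ringed space $P(R)$. So in §§2–4 we may assume that the local monodromy is unipotent.

### 2.2. Local lifts

Put $H=\bigotimes_{p=1}^n\bigwedge^{\dim F^p}V$. This is a polarized variation of some weight $w$. Its last nonzero Hodge step $F^a$ is the line $\bigotimes\det F^p$, which determines the Hodge filtration of $V$. We use the letters $W,F,N,Q$ on $H$ as well.

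Fix $b\in Z_J^*$ and a coordinate polydisc centred at $b$, with $Z_j=\{t_j=0\}$. Write $\ell(t)=(\log t)/2\pi i$. We use three standard facts.

1. The local lift of $\Phi$ is $\exp(\sum_{j\in J}\ell(t_j)N_j)\,g(x)F$. Here $g$ is holomorphic, $g(b)=1$, and $g(x)$ commutes with $N_j$ where $t_j=0$ [CK89, §2].

2. For $I\subset J$, the weight filtration $W^I$ of $N_I=\sum_{i\in I}N_i$ consists of mixed Hodge substructures of $(W^J,F)$. If $N'=\sum_{j\in J\setminus I}m_jN_j$ with all $m_j>0$, then $W^J$ induces on $\operatorname{gr}_k^{W^I}$ the weight filtration of $N'$ centred at $k$ [CK82].

3. In terms of the Deligne splitting of $V$, one has $F_\infty^p=\bigoplus_{s\le n-p}V^{r,s}$. Hence $W_kV=\sum_{p+q=k}F_\infty^{n-q}\cap\overline{F_\infty^{n-p}}$, and the term indexed by $(p,q)$ maps onto the Hodge summand of type $(p,q)$ [GGR, §4].

Choose $\lambda_b$ spanning $F^a$, and define $c_I$ by $\lambda_b\in W^I_{w+c_I}\setminus W^I_{w+c_I-1}$. For $x\in Z_I^*$ in the polydisc, set
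$$\lambda(x)=\exp\Big(\sum_{j\in J\setminus I}\ell(t_j)N_j\Big)g(x)\lambda_b,\qquad \mu(x)=N_I^{c_I}\lambda(x),\qquad \mu_b=\mu(b).$$
The operator applied to $\lambda_b$ commutes with $N_I$. So $\lambda(x)$ has exact $W^I$-weight $w+c_I$. It spans $F^a$ of the limit at $x$.

**Lemma 2.1.**

(a) *The line $\mathbb C\mu(x)$ represents the reduced limit at $x$, and $Q(\lambda(x),\overline{\mu(x)})\neq0$. Moreover $N_j\mu_b=0$ for all $j\in J$.*

(b) *Let $\alpha$ be a holomorphic disc with $\alpha(0)=b$ and $\alpha(s)\in Z_I^*$ for $s\ne0$. Then $\mathbb C\mu(\alpha(s))\to\mathbb C\mu_b$ as $s\to0$ along a ray. The vector $\mu_b$ has exact $W^I$-weight $w-c_I$.*

(c) *Along a submanifold of $Z_I^*$ on which the graded limit is locally constant, so is $\mathbb C\mu(x)$.*

*Proof.* (a) Work at $x$ and drop the index $I$. For $k\ge0$ we have $W_{w-k}\subset\operatorname{im}N^k$. Strictness of morphisms of mixed Hodge structures gives
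$$F^{a-k+1}\cap W_{w-k}=0,\qquad F^{a-k}\cap W_{w-k}\subset\mathbb CN^k\lambda.\tag{2.1}$$
Taking $k=1$ gives $c\ge0$, so $\mu\ne0$. Taking $k=c+2$ gives $N_i\mu=0$ for $i\in I$. Hence $\exp(iyN)\mathbb C\lambda\to\mathbb C\mu$. The class of $\lambda$ in $\operatorname{gr}_{w+c}^W$ is primitive and of pure type, so $|Q(\lambda,\bar\mu)|$ is its squared Hodge norm.

(b) Let $m_j$ be the order of $t_j\circ\alpha$, define $N'$ as above, and put $e=c_J-c_I$. The vector $\lambda_b$ lies in a single Deligne summand of $(W^J,F)$. Its nonzero image in $\operatorname{gr}^{W^I}_{w+c_I}$ therefore has exact weight $w+c_J$. As in (a), we have $e\ge0$, and $N'^e$ does not kill this image.

It follows that $N'^eN_I^{c_I}\lambda_b$ has exact $W^I$-weight $w-c_I$. By (2.1) at $b$, this vector is a multiple of $\mu_b$, so $N'$ kills it. Finally,
$$\mu(\alpha(s))=\exp(\ell(s)N')\,(h+O(s))\,N_I^{c_I}\lambda_b,$$
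where $h$ is the exponential of a linear combination of the $N_j$. Divide by $\ell(s)^e$ and let $s\to0$.

(c) Rescale $\lambda$ so that its class in $\operatorname{gr}^W_{w+c}$ is constant. By transversality its derivatives lie in $F^{a-1}\cap W_{w+c-1}$. Those of $\mu$ then lie in $F^{a-c-1}\cap W_{w-c-1}\subset\mathbb CN^{c+1}\lambda=0$. ∎

Part (c) was first proved in [GGR, §4.1].

### 2.3. The Griffiths bundle along a stratum

The vector $g(x)\lambda_b$ is a frame of $\Lambda$. Its class in $\operatorname{gr}^{W^I}_{w+c_I}$ is nonzero at every point of $Z_I$ in the polydisc. We identify $\Lambda|_{Z_I^*}$ with $F^a\operatorname{gr}^{W^I}H$ by sending this frame to the class of $\lambda(x)$.

Let $\rho:S\to\bar B$ be a morphism from a smooth projective variety of dimension $d$, such that $S^*=\rho^{-1}Z_I^*$ is the complement of a normal crossing divisor. By the previous paragraph, $\rho^*\Lambda$ is the extended Griffiths bundle of the graded variation on $S^*$. Its Chern form
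$$\Theta=-\tfrac{i}{2\pi}\partial\bar\partial\log|Q(\lambda,\bar\mu)|$$
is semipositive, with kernel that of the differential of the graded period map [Gr]. Moreover $(\rho^*\Lambda)^d=\int_{S^*}\Theta^d$ [CKS, §5], [Ko85, §5].

In particular, a curve with generic point in $Z_I^*$ is contracted by $\pi$ exactly when $\Phi_I$ is constant on it.

## 3. Monodromy near a fibre of $\pi$

### 3.1. Canonical frames

The next two lemmas are versions of results in [GGR, §§4–7]. We include short proofs.

**Lemma 3.1.** *If $x$ is sufficiently close to $b$ and $\pi(x)=\pi(b)$, then $\mathbb C\mu(x)=\mathbb C\mu_b$.*

*Proof.* Let $A$ be the fibre, and let $M$ be a resolution of a component of the closure of $A\cap Z_I^*$. By §2.3 and Lemma 2.1(c), the line $\mathbb C\mu$ is locally constant on the preimage of $Z_I^*$ in $M$. Near a point over $b$ it equals $\mathbb C\mu_b$, by Lemma 2.1(b). There are finitely many such $M$, and they are proper, so the lemma follows. ∎

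**Lemma 3.2.** *There is an $m>0$, depending only on the Hodge numbers, such that the stabilizer of $\mathbb C\mu_b$ in $\Gamma$ acts on this line by $m$-th roots of unity. If $\Gamma$ is neat, it acts trivially.*

*Proof.* An element $\gamma$ of the stabilizer preserves $W$ and the Hodge summands of $\operatorname{gr}^WV$. Let $\chi^{p,q}$ be its determinants on these summands. It acts on the class of $\lambda_b$ by $\eta=\prod(\chi^{p,q})^p$. By integrality,
$$|\eta|^2=\prod_k|\det(\gamma\mid\operatorname{gr}^W_kV)|^k=1.$$

Let $U$ be the smallest rational Hodge substructure of $\operatorname{gr}^W_{w+c}H$ whose complexification contains that class. Then $\gamma U=U$. For any polarization of $U$, the adjoint $\gamma^\dagger$ acts on the line $F^aU$ by $\bar\eta$. Minimality gives $\gamma^\dagger\gamma=1$ on $U$.

Thus $\gamma|_U$ is an automorphism of a polarized integral Hodge structure. So $\eta$ is a root of unity of degree at most $\dim H$. Since $Q(\lambda_b,\bar\mu_b)\ne0$, the eigenvalue on $\mu_b$ is $\bar\eta^{-1}=\eta$. It is a product of eigenvalues of $\gamma$ on $V$, which gives the last assertion. ∎

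In each $\Gamma$-orbit of lines $\mathbb C\mu_b$, choose a nonzero vector on one line. Its translates determine a vector on every line in the orbit, up to $m$-th roots of unity. Rescale $\lambda_b$ so that $\mu_b$ is such a vector.

Because the $N_j$ kill $\mu_b$, the formula
$$\lambda(x)\longmapsto Q(\lambda(x),\bar\mu_b)=Q(g(x)\lambda_b,\bar\mu_b)$$
defines a holomorphic frame of $\Lambda^{-1}$ near $b$. The germ of its $m$-th power is independent of the local choices. By Lemma 3.1, these germs glue along $\pi^{-1}(y)$, for each $y\in Y$, to a frame on a neighbourhood of that fibre.

Hence $\mathcal L=\pi_*\Lambda^m$ is an ample line bundle with $\pi^*\mathcal L=\Lambda^m$. We have also obtained a frame $\kappa_y$ of $\mathcal L^{-1}$ near each $y\in Y$.

### 3.2. Finiteness

By Lemma 3.1, the integral graded Hodge structure $\operatorname{gr}^WV_{\mathbb Z}$ is constant, up to isomorphism, on each fibre of $\pi$. Write $y\approx y'$ when these structures are isomorphic. No polarization is included in this definition.

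**Lemma 3.3.** *The classes of $\approx$ are finite.*

*Proof.* On each component of $Z_I^*$, polarize the graded variation using $N_I$ and the Lefschetz decomposition. A polarizable integral Hodge structure has, up to automorphism, finitely many polarizations of a given discriminant. This is the theorem of Narasimhan and Nori [NN]; its proof uses only that the endomorphism ring is an order in a semisimple algebra with involution.

So the points with a given graded structure lie in finitely many fibres of polarized period maps. These fibres are algebraic [CDK], and $\pi$ contracts their components by §2.3. ∎

A similar finiteness argument is used in [BFMT].

## 4. Construction of the completions

### 4.1. The equivalence relation

**Lemma 4.1.** *Let $X$ be a proper complex algebraic space. If a Zariski closed subset of $X\times X$ generates an equivalence relation with finite classes, that relation is Zariski closed.*

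*Proof.* Make the subset reflexive and symmetric. Its $k$-fold composites $R_k$ are Zariski closed. The sets $\{x:R_k(x)=R_{k+1}(x)\}$ are constructible, increase with $k$, and cover $X(\mathbb C)$. Since $\mathbb C$ is uncountable, Noetherian induction shows that one of them is all of $X$. ∎

Fix a Hodge relation $R$, with Zariski closure $\bar R$. Let $\mathcal R$ be the equivalence relation on $Y$ generated by the image of $\bar R$. Its classes lie in fibres of $Y\to P(R)$. If they are finite, Lemma 4.1 shows that $\mathcal R$ is Zariski closed, and hence $P(R)=Y/\mathcal R$.

### 4.2. Compatibility of the frames

Let $M$ be the disjoint union of resolutions of the components of $\bar R$, with projections $\alpha,\alpha':M\to\bar B$. Choose a dense Zariski open $M^*\subset M$ mapping into $R$, with each component mapping into a product of strata.

Locally on $M^*$, call $\gamma\in\Gamma$ a *matching* if it carries the graded limits along $\alpha$ identically to those along $\alpha'$. For strict $R$, require this of the reduced limits. The locus where a given $\gamma$ works is analytic, and $\Gamma$ is countable. So matchings exist locally, and they persist under analytic continuation.

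By §2.3, a matching induces an isomorphism $\iota_\gamma:\alpha^*\Lambda\to\alpha'^*\Lambda$. Changing the matching multiplies $\iota_\gamma$ by an eigenvalue of a fixed operator, hence by a constant. For strict $R$, Lemma 3.2 shows that $\iota_\gamma^m$ does not change.

**Proposition 4.2.** *Let $o\in M$ have images $b,b'\in\bar B$ and $y,y'\in Y$. On the part of $M^*$ near $o$, the isomorphisms $\iota_\gamma$ carry $\alpha^*\kappa_y$ to locally constant multiples of $\alpha'^*\kappa_{y'}$. If $R$ is strict, the multiple is $1$, and the reduced limits at $b$ and $b'$ are $\Gamma$-conjugate.*

*Proof.* Take a small ball $U$ about $o$ and a matching $\gamma$ on the universal cover of $U\cap M^*$. Write $W$ for the weight filtration along $\alpha'(M^*)$. The integers $c$ on the two sides agree.

The class of $\mu$ in $\operatorname{gr}_{w-c}$ spans the Hodge summand of type $(a-c,w-a)$. Indeed, that summand is dual to the conjugate of the line spanned by $\lambda$. So $\gamma$ matches the lines spanned by these classes.

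Pass to the limit along a disc through $o$. By Lemma 2.1(b), both $\gamma\mu_b$ and $\mu_{b'}$ lie in $W_{w-c}$, and
$$\gamma\mu_b\equiv k\mu_{b'}\pmod{W_{w-c-1}}$$
for a constant $k\ne0$. The form $Q$ pairs $\operatorname{gr}_{w+c}$ with $\operatorname{gr}_{w-c}$. For a local section $s$ of $\alpha^*\Lambda$ we therefore have
$$Q(s,\bar\mu_b)=\bar k\,Q(\iota_\gamma s,\bar\mu_{b'}).$$
This proves the first assertion.

If $R$ is strict, the same limit gives $\gamma\mu_b=k\mu_{b'}$ exactly. The normalization in §3.1 then gives $k^m=1$. ∎

Assume now that $\mathcal R$ has finite classes. For a class $E$, the frames $\kappa_y$ with $y\in E$ define a frame $\kappa_E$ on a saturated neighbourhood $U_E$ of $E$. Since $M$ is compact, we may shrink $U_E$ so that the compatibility in Proposition 4.2 holds over all of it.

### 4.3. Invariant functions

**Proposition 4.3.** *Every irreducible subvariety $S\subset Y$ has a smooth point at which the differentials of germs in $\mathcal A$ span the cotangent space of $S$.*

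*Proof.* Let $d=\dim S>0$, and choose a $d$-dimensional subvariety of $\bar B$ dominating $S$. By §2.3, it contains a small ball $\Omega$, lying in one stratum, on which $\Theta>0$. We may assume that $\pi$ identifies $\Omega$ with an open set of smooth points of $S$, and that
$$K(x,z)=Q(\lambda(x),\overline{\mu(z)})$$
does not vanish on $\Omega\times\Omega$. This function is holomorphic in $x$ and antiholomorphic in $z$.

Write $[z]$ for the class of $\pi(z)$. Near $z$ on $\Omega$, the frame $\kappa_{[z]}$ is a constant multiple of $K(\cdot,z)^m\lambda^{-m}$. For each $z$ this holds on a ball of radius $1/k$, for some integer $k$. By Baire's theorem there are a ball $\Omega'\subset\Omega$ and a dense subset $\Sigma\subset\Omega'$ such that, for all $z\in\Sigma$, we have $\pi(\Omega')\subset U_{[z]}$ and the formula holds throughout $\Omega'$.

Fix $x_0\in\Sigma$. For $z\in\Sigma$, the ratio $\kappa_{[z]}/\kappa_{[x_0]}$ is defined near the whole class $[x_0]$. Rescale it near each point of this class to have value $1$ there, and call the result $\phi_z$.

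The function $\alpha^*\phi_z/\alpha'^*\phi_z$ is holomorphic near the preimage of $[x_0]$ in $M$, and equals $1$ on that preimage. By Proposition 4.2 it is locally constant on $M^*$. So it equals $1$ on a neighbourhood of that preimage. After restricting to a smaller saturated neighbourhood, $\phi_z$ is therefore a section of $\mathcal A$.

Suppose that $\xi\in T_{x_0}\Omega$ annihilates every $\phi_z$. Then
$$\xi_x\log K(x,z)=\xi_x\log K(x,x_0)\qquad\text{at }x=x_0$$
for all $z\in\Sigma$, and hence for all $z\in\Omega'$. Differentiating in $\bar z$ at $x_0$ gives $\Theta(\xi,\bar\xi)=0$. Thus $\xi=0$. ∎

### 4.4. Proofs of Theorems 1.2 and 1.4 and Corollary 1.3

*Proof of Theorem 1.2.* The hypothesis makes the classes of $\mathcal R$ finite. Give $\mathcal R$ its reduced structure. By Proposition 4.3, we may apply Proposition A.1 to $\mathcal R\rightrightarrows Y$ over $(P(R),\mathcal A)$. The resulting coequalizer is $(P(R),\mathcal A)$ itself. ∎

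*Proof of Theorem 1.4.* By Proposition 4.2, the relation $\mathcal R$ is contained in $\approx$. Its classes are finite by Lemma 3.3, so Theorem 1.2 applies.

The same proposition shows that the transition functions $\kappa_E/\kappa_{E'}$ are invariant. They define a line bundle on $P(R)$ whose dual pulls back to $\mathcal L$. This dual is algebraic by GAGA, and it is ample because $Y\to P(R)$ is finite and surjective. ∎

*Proof of Corollary 1.3.* Over a product of strata in the domain of $\Phi_I$, the isomorphisms between the polarized integral graded Hodge structures form an algebraic variety that is finite over the product [CDK]. The condition that an isomorphism come from $\Gamma_I$ selects a union of connected components. So $R_{\rm SBB}$ is constructible, and it is a Hodge relation.

By §2.3, a curve contracted by $\pi$ lies generically in a fibre of some $\Phi_I$. By Lemma 3.1, the weight filtration does not change along the curve, so the whole curve lies in a fibre of the extended map. Thus $\Phi_{\rm SBB}$ factors through $Y$, and $P(R_{\rm SBB})$ is the largest Hausdorff quotient of $\bar\wp$. The fibres of $Y\to\bar\wp$ lie in classes of $\approx$, so they are finite. This proves the first assertion.

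Now suppose $\dim Y\le2$. The part of $R_{\rm SBB}$ on which $W$ is trivial is strict, so its closure maps into $\approx$. The remaining part lies over a proper closed subset of $Y$ and maps into $\approx$. Its image in $Y\times Y$ is therefore constructible of dimension at most one, and taking the closure adds finitely many pairs. So $\mathcal R$ has finite classes. ∎

## 5. Example: I-surfaces

The strata used here belong to the degenerations studied in [CFPR] and [FG]. Their choice was suggested by the failure of $W_1$ to split integrally along the Enriques stratum in [FG].

Let $\bar B_0$ be a simple normal crossing compactification of the locus of smooth surfaces in $\mathcal P$. Let $\pi_0:\bar B_0\to Y_0$ be given by Theorem 1.1, and let $\mathcal L_0$ be the ample $\mathbb Q$-line bundle pulling back to $\Lambda$. We also regard $\pi_0$ as a rational map on $\mathcal P$.

The period map is locally constant on orbits of the connected group $GL_2$, so $\pi_0$ is invariant. In particular $\pi_0\sigma=\pi_0$, where $\sigma$ exchanges $x_0$ and $x_1$.

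### 5.1. Simple elliptic degenerations

For a smoothing of a projective surface $X$ with simple elliptic singularities, the specialization $H^2(X)\to H^2_{\lim}$ is a morphism of mixed Hodge structures that is an isomorphism on $\operatorname{gr}_F^0$ [St]. By duality, $X$ determines $\operatorname{gr}^WH^2_{\lim}$ up to rational isomorphism. The only part not supplied by $H^2(X)$ and its dual has type $(1,1)$.

**Lemma 5.1.** *Consider a flat projective family of surfaces over a smooth variety $U$, with smooth general fibre. The associated map $U\dashrightarrow Y$ is defined wherever the fibre has only simple elliptic singularities.*

*Proof.* Resolve the rational map. On the connected fibre over such a point, the rational graded limit has constant isomorphism class. A local graded period map along a curve in this fibre takes countably many values, so it is constant. By §2.3 the fibre is contracted. ∎

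### 5.2. One singular point

Write $f=\sum a_{ik}x_0^ix_1^ky^{(10-i-k)/2}$. Let $\mathcal S\subset\mathcal P$ be spanned by the monomials with $i\le4$. In the chart $x_1=1$, $x_0=x$, its members are
$$z^2=p_0(y)x^4+p_1(y)x^3+p_2(y)x^2+p_3(y)x+p_4(y),\tag{5.1}$$
where the $p_r$ have degrees at most $3,3,4,4,5$.

A general member has a single singular point, at $(1:0:0:0)$, of type $\tilde E_8$. The blow-up with weights $(1,2,3)$ in $(x_1,y,z)$ is a resolution $\tilde X$, with exceptional curve $E:z^2=p_0(y)$.

The strict transform $K$ of $\{x_1=0\}$ is a smooth canonical curve. It satisfies $K^2=0$ and $K\cdot E=1$, while $E^2=-1$. The surface (5.1) is $\tilde X\setminus(E\cup K)$, and $y/x_1^2$ is a genus one fibration with fibre $2K$ at infinity.

We will see below that $\tilde X$ is simply connected. Since $p_g(\tilde X)=1$, Noether's formula then shows that $L=\langle E,K\rangle^\perp$ is unimodular of signature $(2,18)$.

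The Jacobian fibration is $\eta^2=\xi^3-27I\xi-27J$, where
$$I=12p_0p_4-3p_1p_3+p_2^2,$$
$$J=72p_0p_2p_4+9p_1p_2p_3-27p_0p_3^2-27p_1^2p_4-2p_2^3.$$
These have degrees at most $8$ and $12$, so this is the Weierstrass equation of an elliptic K3 surface.

Let $\mathcal K$ be the Baily–Borel compactification of the period space of elliptic K3 surfaces with section. Its arithmetic group is $O^+(II_{2,18})$, the stabilizer of a component of the period domain. Put $\mathcal M=\mathbb P^1\times\mathcal K$, and define
$$\Psi:\mathcal S\dashrightarrow\mathcal M$$
by the $j$-invariant of $E$ and the period of the Jacobian.

We use the following case of Ebeling's theorem [Eb]. Let $\Delta$ be a set of $(-2)$-vectors that generates an even unimodular lattice and is a single orbit of the group generated by its reflections. If $\Delta$ contains the vanishing cycles of an exceptional unimodal surface singularity, then that group is the kernel of the real spinor norm. In signature $(2,18)$ this kernel is $O^+$.

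**Lemma 5.2.** *The map $\Psi$ is dominant. The variation $L$ is isomorphic to that of the Jacobian, and the monodromy on $H^1(E)\oplus L$ is $SL_2(\mathbb Z)\times O^+(L)$.*

*Proof.* **Dominance.** Fix a separable cubic $p_0$. Take $p_1=p_2=0$, and choose $p_3,p_4$ of maximal degree with $p_0,p_3,p_4$ pairwise coprime. With $p_0$ fixed,
$$\delta I=12p_0\,\delta p_4-3p_3\,\delta p_1,\qquad \delta J=p_0(72p_4\,\delta p_2-54p_3\,\delta p_3).$$
Thus $\delta I$ is arbitrary, and independently $\delta J$ is an arbitrary multiple of $p_0$ of degree at most $12$.

A vector field $v(y)\partial_y$ in $\mathfrak{sl}_2$, with $\deg v\le2$, changes $J$ by $-27vp_0'p_3^2$ modulo $p_0$. These changes span $\mathbb C[y]/(p_0)$. So, even with $p_0$ fixed, we obtain a general elliptic K3 surface. Dominance follows from the Torelli theorem.

**Monodromy.** Fix general values of the coefficients with $i=4$ or $k=0$, and call the resulting affine space $\mathcal S_0$. Over all of $\mathcal S_0$, the surfaces $\tilde X$ are smooth along the relative normal crossing divisor $E\cup K$, and $E$ is constant.

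The space $\mathcal S_0$ is stable under adding affine linear functions of $x,y$. So its discriminant is irreducible, being the image of an affine bundle over $\mathbb C^2$. For the same reason, a general $z^2-f$ is a Morse function with distinct critical values. The vanishing cycles in $L$ therefore form one orbit $\Delta$, and their reflections generate the monodromy over $\mathcal S_0$.

The pencil $z^2=f+t$ is topologically trivial at infinity. Its total space $\mathbb C^3$ is thus obtained, up to homotopy, from (5.1) by attaching $3$-cells along vanishing cycles. So (5.1), and hence $\tilde X$, is simply connected. Moreover, the vanishing cycles generate the second homology of (5.1). Its image in $H_2(\tilde X)$ is $L$, so $\Delta$ generates $L$, and $L$ is even.

The member $p_0(y)x^4+a_{20}x^2y^4+a_{00}y^5$ of $\mathcal S_0$ has at the origin the exceptional singularity $W_{12}$, with principal part $x^4+y^5$. By Ebeling's theorem, the monodromy over $\mathcal S_0$ is $O^+(L)$. Varying $p_0$ gives all of $SL_2(\mathbb Z)$ on $H^1(E)$.

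**Comparison.** A genus one fibration and its Jacobian have the same variation $R^1$ on the base. Its parabolic cohomology, with the Hodge structure of [Zu], is the rational rank $20$ structure of the general Jacobian. It is also a subquotient of $(K^\perp/K)_{\mathbb Q}\cong L_{\mathbb Q}$. So the two rational variations agree.

Every monodromy-invariant lattice $L'\subset L_{\mathbb Q}$ is a multiple of $L$. To see this, rescale so that $L'\subset L$ contains a primitive vector $v$. Then $(v\cdot\delta)\delta\in L'$ for all $\delta\in\Delta$. The integers $v\cdot\delta$ have greatest common divisor one, and $\Delta$ is one orbit, so $L'=L$. The invariant forms are proportional, unimodular and of the same signature, so they agree. ∎

Let $\mathcal S^\circ\subset\mathcal S$ be a sufficiently small dense Zariski open set. Lemma 5.2 has the following consequence.

> $(*)$ Two points of $\mathcal S^\circ$ with the same image under $\Psi$ are joined by a path in $\mathcal S^\circ$ whose parallel transport is a Hodge isomorphism on $H^1(E)$ and on $L$.

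Smooth the surfaces by $f+\varepsilon g$, for a fixed general $g\in\mathcal P$. By §5.1, the rational graded variation along $\varepsilon=0$ is
$$H^1(E)\ \oplus\ L\ \oplus\ H^1(E)(-1)\ \oplus\ (\text{a variation of type }(1,1)).\tag{5.2}$$

Choose a smooth projective model $\hat{\mathcal S}$ of $\mathcal S$ on which $\pi_0$ and $\Psi$ are morphisms, without changing the locus where both are already defined. Automorphic line bundles on Baily–Borel compactifications pull back to the canonical extensions of the Hodge bundles [Mu]. So §2.3 and (5.2) give
$$\pi_0^*\mathcal L_0\cong\Psi^*\Omega\tag{5.3}$$
for an ample $\mathbb Q$-line bundle $\Omega$ on $\mathcal M$.

The two morphisms therefore have the same Stein factorization $\hat{\mathcal S}\to\mathcal M'$. The finite surjection $\mathcal M'\to\mathcal M$ of normal varieties is universally open.

### 5.3. Two singular points

Put $\mathcal T=\mathcal S\cap\sigma\mathcal S$. On it define
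$$t_1=16\Big(\frac{a_{42}^2}{a_{40}a_{44}}-4\Big),\qquad t_2=16\Big(\frac{a_{24}^2}{a_{04}a_{44}}-4\Big).$$
The involution $\sigma$ exchanges these functions.

Let $\mathcal T^\circ$ be the open set where $a_{00}a_{40}a_{04}a_{44}t_1t_2\neq0$ and the only singularities are the two $\tilde E_8$ points. Bertini's theorem, applied to $f+\varepsilon y^5$, shows that every $(t_1,t_2)\in(\mathbb C^*)^2$ occurs. By Lemma 5.1, $\pi_0$ is defined along $\mathcal T^\circ$.

Set
$$j_1(t)=\frac{(t+16)^3}{t},\qquad j_2(t)=j_1(4096/t)=\frac{(t+256)^3}{t^2}.$$
For the standard coordinate $t=t(\tau)$ on $X_0(2)$, these are $j(\tau)$ and $j(2\tau)$.

**Lemma 5.3.** *There is a morphism $\beta:\mathbb P^1\to\mathcal K$ such that $\Psi$ is defined along $\mathcal T^\circ$ and equals $(j_1(t_1),\beta(j_2(t_2)))$ there. The image $\pi_0(\mathcal T^\circ)$ has dimension two.*

*Proof.* On $\mathcal T$ we have $p_0=y(a_{44}+a_{42}y+a_{40}y^2)$, so $j(E)=j_1(t_1)$. Also $I=Ay^4+O(y^5)$ and $J=Cy^6+O(y^7)$, where
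$$A=12a_{44}a_{04}+a_{24}^2,\qquad C=72a_{44}a_{24}a_{04}-2a_{24}^3.$$
Substitution gives $1728\cdot4A^3/(4A^3-C^2)=j_2(t_2)$.

The Weierstrass surface with coefficients $(Ay^4,Cy^6)$ has exactly two singularities, both of type $\tilde E_8$. The period map from Weierstrass equations to $\mathcal K$ factors through the space $Y$ of that family. By Lemma 5.1, it is defined at $(Ay^4,Cy^6)$.

Its value there is unchanged by $(A,C)\mapsto(u^2A,u^3C)$, so it depends only on the $j$-invariant just computed. This defines $\beta$. The equivalent equations $(s^{-4}I(sy),s^{-6}J(sy))$ tend to $(Ay^4,Cy^6)$ as $s\to0$. So the period map is defined at $(I,J)$, with the same value.

By (5.3), $\dim\pi_0(\mathcal T^\circ)\le2$, and $j_1(t_1)$ is constant on curves contracted by $\pi_0$. By symmetry so is $j_1(t_2)$. Hence the dimension is two. ∎

### 5.4. Proof of Theorem 1.5(a)

Let $h:Y\to\bar\wp^{\,h}$ be the quotient map. The map $Y\to Y_0$ is finite, surjective and universally open. Sending a point of $Y_0$ to the image under $h$ of its fibre gives a continuous map
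$$h_0:Y_0\to\mathcal H.$$
Here $\mathcal H$ is the Hausdorff space of nonempty finite subsets of $\bar\wp^{\,h}$, with the Vietoris topology.

We first show that $h_0\pi_0$ is constant on the fibres of $\Psi|_{\mathcal S^\circ}$. Normalize $\mathcal S\times\mathbb A^1$ in the pull-back of $B$ under $(f,\varepsilon)\mapsto f+\varepsilon g$, and let $M$ be the reduced fibre over $\varepsilon=0$. Shrink $\mathcal S^\circ$ and restrict $M$ to it. We may then assume that $M\to\mathcal S^\circ$ is finite étale, and that each component of $M$ maps into a stratum of $\bar B$.

The points of $M$ over $f$ map onto the fibre of $Y\to Y_0$ over $\pi_0(f)$. Indeed, $\mathbb C(Y_0)$ is algebraically closed in $\mathbb C(\mathcal P)$, so the corresponding statement holds over a general point of $\mathcal P$. It therefore holds over a general $f+\varepsilon g$. It passes to $\varepsilon=0$ by openness of $Y\to Y_0$ and properness of the normalization.

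A path as in $(*)$ lifts to $M$ from any starting point. By (5.2), the endpoints of a lift lie in the same fibre of some $\Phi_I$. This proves the constancy.

Thus $h_0\pi_0$ factors through $\mathcal M'$ and is constant on the general fibres of $\mathcal M'\to\mathcal M$. That map is open and $\mathcal H$ is Hausdorff, so $h_0\pi_0$ factors continuously through $\mathcal M$.

Compose the resulting map with $\mathrm{id}\times\beta$ to obtain $u:\mathbb P^1\times\mathbb P^1\to\mathcal H$. Lemma 5.3 and the identity $\pi_0\sigma=\pi_0$ give
$$u\big(j(\tau_1),j(2\tau_2)\big)=u\big(j(\tau_2),j(2\tau_1)\big).$$
For fixed $\tau_2$, this function of $\tau_1$ is invariant under $SL_2(\mathbb Z)$ and under $\tau_1\mapsto\tau_1+\frac12$. These generate $SL_2(\mathbb Z[\frac12])$, which is dense in $SL_2(\mathbb R)$. So the function is independent of $\tau_1$. By symmetry it is constant.

Hence $h$ takes finitely many values on the preimage in $Y$ of the closure of $\pi_0(\mathcal T^\circ)$. It is constant on a two-dimensional component of that preimage. ∎

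### 5.5. Proof of Theorem 1.5(b)

**A holonomy of infinite order.** Choose $k$ so that (5.3) gives an isomorphism of line bundles $\pi_0^*\mathcal L_0^k\cong\Psi^*\Omega^k$. This isomorphism descends to $\mathcal M'$.

The pull-back of $\Omega^k$ by $\mathrm{id}\times\beta$ has bidegree $(e_1,e_2)$, with $e_1>0$ and $e_2\ge0$. Take a section whose divisor is supported on the two lines at infinity. It gives a section $s$ of $\pi_0^*\mathcal L_0^k$ on a suitable smooth projective $\sigma$-equivariant model of $\mathcal T$.

The divisor of the rational function $s/\sigma^*s$ is pulled back under $(t_1,t_2)$ from a divisor of bidegree $(3e_1-3e_2,\,3e_2-3e_1)$. So $e_1=e_2=e$. Since $j_2^*(\infty)-j_1^*(\infty)=\operatorname{div}(t)$, and $\sigma$ inverts $s/\sigma^*s$, we obtain
$$s/\sigma^*s=\pm(t_2/t_1)^e.$$

Now take $f\in\mathcal T^\circ$ with $t_1,t_2=(-47\pm45\sqrt{-7})/2$, the two roots of $t^2+47t+4096$. The identity
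$$(t+16)^3+3375t=(t+1)(t^2+47t+4096)$$
shows that $j_1$ and $j_2$ equal $-3375$ at both roots. Thus $f$ and $\sigma f$ have the same image in $Y_0$, and the same image $\nu$ in $\mathcal M$.

We can identify the fibres of our line bundle at $f$ and $\sigma f$ through $\mathcal L_0^k$ or through $\Omega^k$. The two identifications differ by $\pm(t_2/t_1)^e$. This is not a root of unity, because $t_2/t_1\in\mathbb Q(\sqrt{-7})\setminus\{\pm1\}$.

**A surface that detects it.** Resolve $\mathcal M$ and choose a point $\hat\nu$ over $\nu$. Let $C_0$ be a general smooth complete intersection curve of large degree through $\hat\nu$. Apply the Bertini–Lefschetz theorem [FL, Theorem 1.1] twice: first to the preimage of $C_0$ in $\mathcal S^\circ$, and then to a general curve section of that preimage. Both are irreducible, and their fundamental groups surject onto $\pi_1(\mathcal S^\circ)$. Let $C$ be the smooth completion of the curve section.

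By universal openness, every component of $C_0\times_{\mathcal M}\mathcal M'$ dominates $C_0$. So this fibre product is irreducible, and $C$ maps onto it. Choose $c,c'\in C$ over $\hat\nu$ whose images in $\mathcal M'$ are those of $f$ and $\sigma f$.

The smoothing $f+\varepsilon g$ gives a map from $C$ to the boundary of $\bar B_0$. Join the images of $c$ and $c'$ by a chain of curves in their common $\pi_0$-fibre. We obtain a nodal curve mapping to $\bar B_0$, and we embed it in $\bar B_0\times\mathbb P^3$.

A nodal curve in a smooth projective variety lies on smooth complete intersection surfaces of large degree [KA]. Choose a general one, and blow up points to make its boundary a simple normal crossing divisor. This is our $\bar B$. It contains $C$ as a boundary component, and Corollary 1.3 applies to it.

By $(*)$ and the surjection of fundamental groups, the map $C\to\bar\wp^{\,h}$ is constant on general fibres of $C\to C_0$. So it factors through $C_0$.

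Suppose that $\Lambda^k$ descends to a line bundle $\mathcal N$ on $\bar\wp^{\,h}$. The pull-backs of $\mathcal N$ and $\Omega^k$ to $C_0$ become isomorphic on $C$. After replacing $k$ by a multiple, they are isomorphic on $C_0$. Since $C$ is proper and connected, $\mathcal N$ and $\Omega^k$ give the same identification of the fibres at $c$ and $c'$.

The connected chain joining $c$ to $c'$ is contracted both in $\bar\wp^{\,h}$ and in $Y_0$. So $\mathcal N$ and $\mathcal L_0^k$ also give the same identification. This contradicts the infinite order of the holonomy. ∎

## Appendix A. Gluing along finite relations

The proof below works through thickenings and conductors. Related inductions appear in [Ko12], [BBT] and [HLS]. We use Artin's pinching theorem: for separated complex algebraic spaces of finite type, the push-out of a closed immersion and a finite morphism exists, and the maps to it are finite [Ar, Theorem 6.1].

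Fix a $\mathbb C$-ringed space $(P,\mathcal A)$. A *space over $P$* is a proper algebraic space $X$, possibly nonreduced or disconnected, with a morphism of ringed spaces $q:X^{\rm an}\to P$ such that:

1. the fibres of $q$ are finite;
2. every irreducible subvariety of $X$ has a smooth point at which the differentials of germs in $\mathcal A$ span its cotangent space.

Condition 2 then holds on a nonempty analytic open subset of each subvariety. Finite surjections of varieties are generically étale. So both conditions pass to spaces finite over $X$, and to finite quotients of $X$ through which $q$ factors.

**Proposition A.1.** *Let $X$ be a space over $P$, and let $u,v:T\to X$ be finite morphisms with $qu=qv$ as morphisms of ringed spaces. Then there is a finite surjection $X\to X'$ of spaces over $P$ such that $X'^{\rm an}$ is the coequalizer of $u,v$ in ringed spaces.*

*Proof.* **Step 1: a reduction.** It is enough to find a finite morphism $p:X\to N$ with $pu=pv$. Given one, put
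$$X'=\operatorname{Spec}_N\ker\big(u^*-v^*:p_*\mathcal O_X\to(pu)_*\mathcal O_T\big).$$
Analytification is exact and commutes with finite push-forward. So $\mathcal O_{X'}^{\rm an}$ is the analytic equalizer. Its stalks have no nontrivial idempotents, so each fibre of $X\to X'$ is one class of the relation generated by $T$. Thus $X'^{\rm an}$ is the coequalizer, and $q$ factors through it. This argument does not require $X$ to be proper.

We induct on $d=\dim T$, starting with the empty space. By pinching, we may replace $X$ by the schematic image of $u\sqcup v$. So assume $\dim X=d$.

**Step 2: the normal quotient.** Let $X^\nu,T^\nu$ be the normalizations of the unions of the reduced $d$-dimensional components. The relation generated by $T^\nu\rightrightarrows X^\nu$ has finite classes, so it is Zariski closed by Lemma 4.1.

On a dense open set, sending a point to its class is a morphism to a disjoint union of symmetric powers of $X^\nu$. The closure of its graph is finite over $X^\nu$, so it extends by normality. The extension is finite, since each point lies in the support of its image, and it coequalizes $T^\nu$. Step 1 gives a coequalizer $X^\nu\to N$ over $P$.

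**Step 3: lifting at the generic points.** Take a sufficiently small dense smooth affine open $N^\circ\subset N$. Its preimages in $X^\nu,T^\nu$ are then the reductions of affine open subspaces $X^\circ\subset X$ and $T^\circ\subset T$, with $T^\circ=u^{-1}X^\circ=v^{-1}X^\circ$.

Let $\mathfrak n$ be the nilradical of $\mathcal O(T^\circ)$, and put
$$A_j=\{f\in\mathcal O(X^\circ):u^*f\equiv v^*f\bmod\mathfrak n^j\}.$$
We claim that, after shrinking $N^\circ$, each map $A_j\to\mathcal O(N^\circ)$ is surjective. This is clear for $j=1$.

Assume it for $j$, and let $\mathfrak m$ be the kernel, which is nilpotent. Then $\mathcal O(X^\circ)$ is finite over $A_j$, and $A_j$ is finitely generated. By Step 1, $q$ factors through $(\operatorname{Spec}A_j)^{\rm an}$.

The map $\delta=u^*-v^*:A_j\to\mathfrak n^j/\mathfrak n^{j+1}$ is a derivation. It is $A_j$-linear on $\mathfrak m$, because $\mathfrak m$ annihilates the target. So it induces a linear map
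$$\bar\delta:\Omega^1_{N^\circ}\to(\mathfrak n^j/\mathfrak n^{j+1})/\delta(\mathfrak m).$$
Shrinking $N^\circ$ localizes all these objects, and we may assume that the target is locally free.

Since $qu=qv$, the analytification of $\bar\delta$ kills the differentials of germs in $\mathcal A$. These span $\Omega^1$ on an open subset of every component. Hence $\bar\delta=0$. Every element of $A_j$ can therefore be corrected by an element of $\mathfrak m$ so as to lie in $A_{j+1}$. This proves the claim.

Take $j$ with $\mathfrak n^j=0$. Since $N^\circ$ is smooth and affine, the surjection has a ring section. We obtain $r:X^\circ\to N^\circ$ extending the reduced map and satisfying $ru=rv$.

**Step 4: the remaining locus.** Let $\tilde X\subset X\times N$ and $\tilde T\subset T\times N$ be the schematic closures of the graphs of $r$ and $ru$. Their supports are the images of $X^\nu$ and $T^\nu$, so all four projections are finite. By Step 1, the pair $\tilde T\rightrightarrows\tilde X$ has a coequalizer $X_1$ over $P$.

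Let $\mathcal J$ define $X\setminus X^\circ$. A power $\mathcal J^e$ kills the kernel and cokernel of $\varphi:\mathcal O_X\to\mathcal O_{\tilde X}$. For large $k$, Artin–Rees shows that
$$\mathcal I=\mathcal J^k\cap\varphi^{-1}(\mathcal J^{k+e}\mathcal O_{\tilde X})$$
maps isomorphically onto the ideal $\mathcal J^{k+e}\mathcal O_{\tilde X}$. Let $K\subset X$ and $\tilde K\subset\tilde X$ be defined by these ideals. Then $X$ is the push-out $\tilde X\sqcup_{\tilde K}K$.

Again by Artin–Rees, there is a closed subspace $T'\subset T$, supported on $T\setminus T^\circ$, such that $\tilde T\sqcup T'\to T$ is schematically dominant. Increase $k$ so that $u$ and $v$ map $T'$ into $K$. Consider
$$\tilde K\sqcup T'\rightrightarrows X_1\sqcup K,$$
using the two natural maps on $\tilde K$, and $u,v$ on $T'$. The source has dimension less than $d$, so by induction there is a finite coequalizer $N'$.

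The maps $\tilde X\to N'$ and $K\to N'$ glue to a finite morphism $p:X\to N'$. The equality $pu=pv$ holds on $\tilde T\sqcup T'$, and therefore on $T$. Step 1 completes the proof. ∎
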